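\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thm-restate,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\enc}{\mathsf{enc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathsf{M}}

\begin{document}
\title{Good codes are not stream decodable, even for a single parity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sender (Alice) encodes $x\in\{0,1\}^n$, a constant fraction of the encoding is corrupted, and a receiver (Bob) with $s$ bits of memory reads the result as a stream. Gupta, Guruswami and Singhal proved that the encoding needs length $\Omega(n^2/s)$ if Bob must write out all of $x$, in order and with high probability. No superlinear lower bound was known when Bob's output is a single bit. We prove the following.
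\begin{enumerate}[label=(\arabic*)]
\item No code of constant rate lets Bob compute a private linear function of $x$ in space $n^{o(1)}$, even with $n^{o(1)}$ passes. Together with their construction, this shows that one-pass schemes of constant rate exist exactly when the space is $n^{\Omega(1)}$.
\item Evaluating an arbitrary streaming algorithm with a one-bit output, given as a black box, requires length $\Omega(n^2/s)$.
\item Writing out $x$ requires length $\Omega(n^2/s)$ even if the success probability is only $2^{-s}$.
\end{enumerate}
The first result holds for all codes and all decoders, and answers a question of those authors. The second proves one of their conjectures for black-box decoders, and the third proves another in full.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose a base station broadcasts a large table $x\in\{0,1\}^n$ to many small devices. No device can store the table, and none needs to. Each wants one bit of information about it, say the parity of its own private subset of the entries. Over a clean channel, a device just keeps a running sum. If a constant fraction of the broadcast may be corrupted, the station has to encode the table, and experience with error-correcting codes suggests that a constant factor in length should suffice. We show that it does not.

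\paragraph{Stream decoding.}
Gupta and Zhang~\cite{GZ} introduced this problem. Alice sends $\enc(x)\in\{0,1\}^m$. Bob reads a corrupted copy with $s$ bits of memory and computes $f(x)$, for a function $f$ that Alice does not know. Gupta, Guruswami and Singhal~\cite{GGS} showed that near-quadratic length lets Bob write out $x$ in order, and hence run any small-space streaming algorithm on it. They also proved that writing out $x$ requires $m=\Omega(n^2/s)$. For linear functions they achieved near-linear length in polylogarithmic space, and length $O(n)$ in space $n^\delta$ for every fixed $\delta>0$.

Their lower bound follows which message bits Bob prints while each part of the stream goes by. It says nothing about a decoder that prints one bit at the end. For such decoders only the trivial bound $m=\Omega(n)$ was known.

\paragraph{Constant rate requires polynomial space.}
It is asked in~\cite{GGS} whether linear functions can be decoded at constant rate in small space. Our main result is that they cannot: at rate $1/R$, the product of Bob's space and his number of passes is at least $n^{\Omega(1/(R\log R))}$. We assume nothing about the structure or efficiency of the code or the decoder. The noise that defeats Bob is a random erasure of intervals, independent of both the message and his function.

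\paragraph{General streaming algorithms.}
It is conjectured in~\cite{GGS} that the quadratic bound persists when Bob need only compute a Boolean function that has a small-space streaming algorithm. We prove this for decoders that use the algorithm as a black box, even with preprocessing. The general constructions of~\cite{GZ,GGS} are of this kind. The same argument proves the conjecture of~\cite{GGS} that their lower bound holds for small success probabilities.

\subsection{The model definition}

A \emph{$(\rho,m,s)$-stream coding scheme} for a family $\mathcal F$ of functions on $\{0,1\}^n$ has two parts.
\begin{itemize}
\item An encoding $\enc:\{0,1\}^n\to\{0,1\}^m$.
\item For each $f\in\mathcal F$, a randomized decoder that reads a word $z\in\{0,1\}^m$ from left to right and carries $s$ bits from one position to the next.
\end{itemize}
The scheme has \emph{success probability} $\alpha$ if the decoder outputs $f(x)$ with probability at least $\alpha$ whenever $z$ differs from $\enc(x)$ in fewer than $\rho m$ positions. A decoder with \emph{$p$ passes} reads the same $z$ from left to right $p$ times. Unless we say otherwise, $p=1$.

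Since we prove lower bounds, we drop the efficiency requirements of~\cite{GGS}. The encoding is arbitrary. The decoder knows its position and pass number, has free read-only access to an unlimited random string, and may compute without limit between positions. A one-bit output is a function of the final memory state and the random string. The \emph{linear functions} are $x\mapsto\langle x,y\rangle\bmod 2$ for $y\in\{0,1\}^n$.

A \emph{$w$-bit streaming algorithm} is a table $A:[n]\times\{0,1\}^w\times\{0,1\}\to\{0,1\}^w$. On input $x$ it passes through the states $v_0=0^w$ and $v_t=A(t,v_{t-1},x_t)$, and its output $f_A(x)$ is the first bit of $v_n$. A \emph{black-box decoder with budget $Q$} is a single decoder that must work for every $A$. It receives $Q$ bits of advice, which may be any function of $A$ and are not charged to its memory. It makes at most $Q$ queries to $A$, whatever the table, advice and received word.

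\subsection{Our results}

Throughout, $\rho\in(0,1)$ is a constant, $n$ is sufficiently large, $s\ge3$, and $c>0$ denotes a small constant depending only on $\rho$.

\begin{restatable}{theorem}{thmlinear}\label{thm:linear}
Let $R$ be an integer with $2\le R\le c(\log n)^{1/3}/\log\log n$. Suppose a $(\rho,m,s)$-stream coding scheme for linear functions, with $p$ passes, has $m\le Rn$ and success probability at least $\frac12+2^{-s}$. Then
\[ ps\ \ge\ n^{c/(R\log R)}. \]
\end{restatable}

\begin{corollary}\label{cor:linear}
Fix $\rho<1/4$ and success probability $2/3$.
\begin{enumerate}[label=(\alph*)]
\item One-pass schemes for linear functions with $m=O(n)$ exist if and only if $s\ge n^{\Omega(1)}$.
\item If $ps\le2^{(\log n)^{2/3}}$, every scheme for linear functions has $m=\Omega\big(n(\log n)^{1/3}/\log\log n\big)$.
\item No code of constant rate has a decoder with $ps=n^{o(1)}$ that prints each pair $(i,x_i)$ exactly once, even if the decoder may choose the order.
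\end{enumerate}
\end{corollary}

The ``if'' direction of (a) is \cite[Theorem 1.3]{GGS}, and the other direction is Theorem~\ref{thm:linear} with $R$ constant. For (b), take $R=\lfloor\frac c2(\log n)^{1/3}/\log\log n\rfloor$. A decoder as in (c) computes any linear function with one more bit of memory. Since linear functions have $1$-bit streaming algorithms, (b) is also an unconditional superlinear bound for the general problem of~\cite{GZ}. For black-box decoders we obtain much more.

\begin{restatable}{theorem}{thmblackbox}\label{thm:blackbox}
Let $10\log n\le w\le s\le cn$. Suppose a $(\rho,m,s)$-stream coding scheme for $w$-bit streaming algorithms has a black-box decoder with budget $2^{w/10}$ and success probability at least $\frac12+2^{-w/4}$. Then $m\ge cn^2/s$.
\end{restatable}

Any polynomial budget is covered already with $w=O(\log n)$. For $s=(\log n)^{\omega(1)}$, $w\le s/2$ and $\rho<1/4$, the bound is matched up to a factor $n^{o(1)}$ by \cite[Theorem 1.1]{GGS}.

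\begin{restatable}{theorem}{thmsmall}\label{thm:small}
Let $10\log n\le s\le cn$. Suppose the decoder of a $(\rho,m,s)$-stream coding scheme writes $x$ from left to right on a write-only tape, with success probability at least $2^{-s}$. Then $m\ge cn^2/s$.
\end{restatable}

The bound of \cite[Theorem 1.2]{GGS} requires success probability $1-\frac1{2n^2}$. For success probability $1/\mathrm{poly}(n)$ and $s\ge\log n$, apply Theorem~\ref{thm:small} after increasing $s$ by a constant factor.

\subsection{Discussion and further directions}

\paragraph{Beyond black-box decoders.}
We do not prove the quadratic conjecture for decoders that depend arbitrarily on the streaming algorithm. For those, our only bound is the one inherited from Theorem~\ref{thm:linear}.

\paragraph{The exact length for linear functions.}
In polylogarithmic space a large gap remains between Corollary~\ref{cor:linear}(b) and the known constructions. Our proof applies the Cauchy--Schwarz inequality once for each of $k>R$ groups of positions, and its loss is exponential in $k$. This is what confines $R$ to a power of $\log n$.

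\paragraph{Index functions.}
There are constant-rate locally decodable codes with $2^{O(\sqrt{\log n\log\log n})}$ nonadaptive queries~\cite{KMRS}. For small constant $\rho$, they let Bob recover any one bit $x_i$ in that much space. So Corollary~\ref{cor:linear}(b) separates index functions from linear functions, and local decodability alone does not give a scheme for linear functions. Whether index functions admit constant rate in polylogarithmic space remains open.

\subsection{Related work}

\noindent\textbf{Small-space coding.}
With random access to the received word, good codes can be decoded in logarithmic space~\cite{Spielman}, or in almost linear time and subpolynomial space~\cite{CM25}; see~\cite{FRW} for list decoding. Errors in many good codes can be \emph{detected} in one pass and logarithmic space~\cite{RU}. Theorem~\ref{thm:linear} shows that correcting errors under sequential access is harder than either task. Time-space lower bounds for \emph{encoding} appear in~\cite{BM,CM24}.

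\medskip\noindent\textbf{Sources of the techniques.}
Cohen, Schulman and Srivastava~\cite{CSS} bound the rate of certain tree codes by adding up entropy losses over nested partitions, and we use a similar telescoping sum. In their setting the loss at each scale follows from a decoding property that they assume. Our main work is to derive such a loss from a memory bound. Conditioning on random coordinates to remove correlations is due to Montanari~\cite{Montanari} and Raghavendra and Tan~\cite{RT}. Removing one player at a time by Cauchy--Schwarz follows Babai, Nisan and Szegedy~\cite{BNS}, and our final estimate is the standard discrepancy bound for inner product~\cite{CG}.

In Section~\ref{sec:quadratic}, the randomly shifted schedule of erasures is from~\cite{GGS}. The hard function is a random-oracle chain, like those that Chung, Ho and Sun~\cite{CHS} use against massively parallel algorithms. Advice is handled by presampling~\cite{Unruh,CDGS}.

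\section{Overview of techniques}

\subsection{Superlinear lower bound for linear functions}

Cut the stream into $N$ \emph{segments}, cut each segment into $K\gg ps$ \emph{blocks}, and erase each block independently with a small constant probability. Bob cannot remember which blocks of a segment were erased once he leaves it. Intuitively, he must then repair the damage using redundancy inside that segment. If this holds at every scale, then each of about $\log n/\log K$ scales needs its own redundancy, and a code of constant rate runs out. The difficulty is to prove this for a nonlinear code and a decoder that never visibly repairs anything.

\medskip\noindent\textbf{Finding a scale with little redundancy.}
We find a scale, a large set $\Omega$ of messages, and a partition of the segments into a few \emph{groups}, such that the blocks within each group are nearly independent for a random message in $\Omega$. Different groups may be highly dependent. We view the groups as players who exchange only $psN$ bits, namely Bob's memory states at segment boundaries.

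\medskip\noindent\textbf{Making the noise stronger.}
Consider the Markov chain on the contents of a group that erases random blocks and then resamples them given the remaining ones. We show that a player who sees the group after one round of erasures can be replaced by one who sees it after $t$ steps of this chain. The correlation with the target parity drops from $\theta$ to $\theta^{2t+2}$. The new player's function is still bounded, which lets us repeat the replacement for every group.

\medskip\noindent\textbf{The contradiction.}
After $t=O(\log R)$ steps, almost every block has been resampled. Since each group has little redundancy, resampling restores little of what was erased. The players together then know too little about $x$ to predict a random parity. Their correlation is exponentially small in the number of blocks, $NK$. The replacements, however, guarantee a correlation whose exponent is proportional to $psN$. For large $K$ these bounds conflict.

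\subsection{Quadratic lower bounds}

Cut the stream into $\Theta(n/s)$ blocks and the message into pieces of $\Theta(s)$ bits. A block much shorter than $n$ can reveal only a small fraction of the pieces. We assign consecutive pieces to consecutive blocks, and erase each block that reveals its own piece. Then no short list computed from a block is likely to contain that block's piece. A decoder that writes out $x$ must at some point write a whole piece during the block assigned to it, and trying all its memory states gives such a list. A decoder that evaluates a random table must query the true computation path in order, so its queries give a list in the same way.

\section{Preliminaries}

\paragraph{Notation.}
Logarithms are base $2$, $H$ is Shannon entropy, and $a^+=\max(a,0)$. We write $\chi_y(x)=(-1)^{\langle x,y\rangle}$. For $S\subseteq[m]$, $z_S(x)$ is the restriction of $\enc(x)$ to $S$. We identify a collection of intervals with its union when convenient.

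We use the Chernoff bound in the following form: a sum of independent indicators with mean at most $\mu$ is at least $2\mu$ with probability at most $e^{-\mu/3}$.

A distribution on tables is \emph{$P$-fixing} if at most $P$ entries have fixed values and the others are independent and uniform. The next lemma is needed only for Theorem~\ref{thm:blackbox}.

\begin{lemma}[Presampling~\cite{CDGS}]\label{lem:presample}
Let $A$ be a uniformly random table, let $\alpha(A)$ be an $S$-bit string, and let $P\in\mathbb N$ and $\gamma>0$. For each value $\alpha$ there is a mixture $\mathcal D_\alpha$ of $P$-fixing distributions with the following property. For any algorithm that is given $\alpha(A)$ and makes at most $Q'<P$ queries, replacing its oracle $A$ by a sample from $\mathcal D_{\alpha(A)}$ changes its acceptance probability by at most $2(S+\log(1/\gamma))Q'/P+2\gamma$.
\end{lemma}

\section{Stream decoding linear functions requires superlinear length}\label{sec:linear}

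This section proves our main theorem.

\thmlinear*

\paragraph{Parameters and notation.}
For an integer $R\ge2$, put $\eps=\rho/4$, $\sigma=ps$, and
\[
t=\lceil\eps^{-1}\ln(32R)\rceil,\qquad J=200Rt,\qquad k=12RJ,\qquad K=400R\sigma(2t+2)^k .
\]
The theorem will follow from the next statement.

\begin{proposition}\label{prop:main}
If $K^J\le\sqrt n$, then no $p$-pass $(\rho,m,s)$-stream coding scheme for linear functions has $m\le Rn/2$ and success probability at least $\frac12+2^{-s}$.
\end{proposition}

Suppose such a scheme exists. Any two messages differ on some linear function, so $\enc$ is injective and $m\ge n$. Append fewer than $K^J$ zeros, which the decoder ignores, so that $K^J$ divides $m$. This at most doubles $m$. Thus from now on $m\le Rn$, and the decoder tolerates fewer than $2\eps m$ errors. Note also that $t\le k\le\log K\le\log n$.

For $0\le j\le J$, let $\cI_j$ be the partition of $[m]$ into $K^j$ intervals of equal length.

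\subsection{A scale with little redundancy}

\begin{lemma}\label{lem:scale}
Let $Z$ be the encoding of a uniformly random message. There are a level $j<J$, a set $W\subseteq[m]$ with $|W|\le n/4$, and a partition of $\cI_j$ into possibly empty groups $G_1,\dots,G_k$ such that
\[
\Theta:=\sum_{b\in\cI_{j+1}}H(Z_b\mid Z_W)-\sum_{i=1}^kH(Z_{G_i}\mid Z_W)\ \le\ \frac{3m}{J}.
\]
\end{lemma}

\begin{proof}
For each $j<J$ independently, let $U_j$ contain each interval of $\cI_j$ independently with probability $1/k$. Put $W_j=U_j\cup\dots\cup U_{J-1}$ and $W_J=\emptyset$, and define
\[
\Phi_j=\E\sum_{v\in\cI_j}H(Z_v\mid Z_{W_j}).
\]
Here and below, entropies are computed for fixed sets, and the expectation is over the sets. Since $0\le\Phi_j\le m$, some $j<J$ has $\Phi_{j+1}-\Phi_j\le m/J$. Fix this $j$, take $W=W_{j+1}$, and assign each interval of $\cI_j$ to an independent uniformly random group.

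Each $G_i$ is independent of $W$ and is distributed as $U_j$. Write $G_i^{<v}$ for the part of $G_i$ to the left of $v$, which is independent of the event $v\in G_i$. By the chain rule, and because conditioning reduces entropy,
\[
\E\,H(Z_{G_i}\mid Z_W)=\frac1k\sum_{v\in\cI_j}\E\,H(Z_v\mid Z_W,Z_{G_i^{<v}})
\ge\frac1k\sum_{v\in\cI_j}\E\,H(Z_v\mid Z_W,Z_{U_j})=\frac{\Phi_j}{k}.
\]
Hence $\E\,\Theta\le\Phi_{j+1}-\Phi_j\le m/J$. We have $\Theta\ge0$ by subadditivity, and $\E|W|\le Jm/k\le n/12$. By Markov's inequality, each of the two required bounds fails with probability at most $1/3$.
\end{proof}

Fix these choices. The \emph{segments} are the $N=K^j$ intervals of $\cI_j$. The \emph{blocks} are the $B=NK\le\sqrt n$ intervals of $\cI_{j+1}$, each of length $L=m/B$. We regard each group also as a set of blocks.

We will work with exponentially small correlations, so a bound on average entropy is not enough. The next lemma makes it pointwise. Given a set $\Omega$ of messages, let $\Sigma_b=\{z_b(x):x\in\Omega\}$. For a set $S$ of blocks and $u\in\prod_{b\in S}\Sigma_b$, write $\nu(u)=\prod_{b\in S}|\Sigma_b|^{-1}$ for the uniform probability of $u$. Let $\mu_i$ be the distribution of $z_{G_i}(X)$ for $X$ uniform in $\Omega$.

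\begin{lemma}\label{lem:flat}
There are a set $\Omega$ with $|\Omega|\ge2^{n/2}$ and numbers $\tau_1,\dots,\tau_k\ge0$ such that
\[
\mu_i(u)\le2^{\tau_i}\nu(u)\quad\text{for all $i$ and $u$},\qquad\text{and}\qquad t\sum_{i=1}^k(\tau_i+B)\le\frac n{16}.
\]
\end{lemma}

\begin{proof}
With $Z$ as in Lemma~\ref{lem:scale}, define
\[
\pi_S(x)=\Pr[Z_S=z_S(x)\mid Z_W=z_W(x)],\qquad
\lambda_i(x)=\log\frac{\pi_{G_i}(x)}{\prod_{b\in G_i}\pi_b(x)}.
\]
For uniform $x\in\{0,1\}^n$ we have $\E\sum_i\lambda_i=\Theta$. Also $\E\,2^{-\lambda_i}\le1$: given $z_W(x)$, this expectation is the mass that a product distribution gives to the support of $Z_{G_i}$. Since $a^+\le2^a$, it follows that $\E(-\lambda_i)^+\le1$, and so $\E\sum_i\lambda_i^+\le\Theta+k$. Call $x$ \emph{good} if $\sum_i\lambda_i^+(x)\le2(\Theta+k)$. At least half of all messages are good.

Consider the fibers of the map $z_W$. Fibers with fewer than $2^{n-|W|-2}$ elements contain less than a quarter of all messages. The good messages in fibers that are less than one quarter good also make up less than a quarter of all messages. So some fiber $\Omega_0$ has at least $2^{3n/4-2}$ elements, at least a quarter of which are good.

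Classify the good $x\in\Omega_0$ by the integers $h_b=\lceil\log(1/\pi_b(x))\rceil$, for all blocks $b$, and $l_i=\lceil\lambda_i^+(x)\rceil$, for all groups $i$. These integers lie in $[0,n]$, and there are $B+k\le2B$ of them. Let $\Omega$ be the largest class. Then $|\Omega|\ge2^{-D}|\Omega_0|$, where $D=2+2B\log(n+1)=O(\sqrt n\log n)$. In particular $|\Omega|\ge2^{n/2}$.

Each value in $\Sigma_b$ has probability at least $2^{-h_b}$ on $\Omega_0$, so $|\Sigma_b|\le2^{h_b}$. For $x\in\Omega$ and $u=z_{G_i}(x)$ we therefore have
\[
\mu_i(u)\le2^D\pi_{G_i}(x)\le2^{D+l_i}\prod_{b\in G_i}2^{1-h_b}\le2^{D+l_i+B}\,\nu(u).
\]
Take $\tau_i=D+l_i+B$. Since $\sum_il_i\le2\Theta+3k$ and $t\Theta\le3tm/J\le0.015n$,
\[
t\sum_i(\tau_i+B)\le0.03n+O(\sqrt n\log^3n)\le n/16.\qedhere
\]
\end{proof}

From now on $X$ is uniform in $\Omega$, and $\langle F,G\rangle=\E[F(X)G(X)]$ for functions on $\Omega$. A \emph{random subset of $G_i$} contains each block of $G_i$ independently with probability $1-\eps$.

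\subsection{Resampling hides almost every parity}

For a set $S$ of blocks, let $(P_SF)(x)=\E[F(X)\mid z_S(X)=z_S(x)]$. This is an orthogonal projection. Define
\[
\M_i=\E_S\,P_S,\qquad\text{where $S$ is a random subset of $G_i$.}
\]
The operator $\M_i$ is self-adjoint and positive semidefinite. It maps $[-1,1]$-valued functions to $[-1,1]$-valued functions that depend only on $z_{G_i}$. On functions of $z_{G_i}$, it is the transition operator of the following Markov chain: from $u$, draw a random subset $S$ of $G_i$, and draw $u'$ from $\mu_i$ conditioned on $u'_S=u_S$. The distribution $\mu_i$ is stationary for this chain.

\begin{lemma}\label{lem:hide}
For any functions $F_{i,y}:\Omega\to[-1,1]$, and $y$ uniform in $\{0,1\}^n$,
\[
\E_y\Big|\E_X\Big[\chi_y(X)\prod_{i=1}^k(\M_i^{t+1}F_{i,y})(X)\Big]\Big|\ \le\ 3\cdot2^{-B/(96R)}.
\]
\end{lemma}

\begin{proof}
Write $\phi_{i,y}=\M_iF_{i,y}$, viewed as a function of $z_{G_i}$ and extended by zero outside the support of $\mu_i$. Given $X$, run the $k$ chains independently for $t$ steps, starting chain $i$ at $z_{G_i}(X)$. Let $Y=(Y_1,\dots,Y_k)\in\prod_b\Sigma_b$ be their final states. The inner expectation in the lemma equals
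\[
\E\Big[\chi_y(X)\prod_i\phi_{i,y}(Y_i)\Big],
\]
and the joint distribution of $(X,Y)$ does not depend on $y$.

Call a step of chain $i$, from state $u$ with set $S$, \emph{light} if the marginal probability $\mu_i(u_S)$ is less than $2^{-B}\nu(u_S)$. Averaged over $X$, the state $u$ has distribution $\mu_i$ and is independent of $S$. So each step is light with probability at most $2^{-B}$.

Let $T$ be the set of blocks that are kept in all $t$ steps of their chain. Each block lies in $T$ independently with probability $(1-\eps)^t\le1/(32R)$. Let $\mathcal E$ be the event that no step is light and $|T|\le B/(16R)$. By the Chernoff bound,
\begin{equation}\label{eq:bad}
\Pr[\neg\mathcal E]\le kt\,2^{-B}+e^{-B/(96R)}.
\end{equation}

In a step that is not light, the probability of moving to a given $u'$ with $u'_S=u_S$ is
\[
\frac{\mu_i(u')}{\mu_i(u_S)}\le2^{\tau_i+B}\,\frac{\nu(u')}{\nu(u_S)}.
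\]
The last fraction is the probability of the same move in the \emph{uniform chain}, which replaces each block $b\notin S$ by a uniform element of $\Sigma_b$. Condition on $X=x$ and on all the sets. The uniform chains end at a given $\zeta$ with probability at most $\prod_{b\notin T}|\Sigma_b|^{-1}\le2^{L|T|}\nu(\zeta)$. On $\mathcal E$ we have $L|T|\le m/(16R)\le n/16$. Summing over trajectories with no light step, using Lemma~\ref{lem:flat}, and averaging over the sets gives
\[
\kappa_\zeta(x):=\frac{\Pr[\mathcal E\text{ and }Y=\zeta\mid X=x]}{\nu(\zeta)}\le2^{t\sum_i(\tau_i+B)}\cdot2^{n/16}\le2^{n/8}.
\]

The quantity in the lemma is therefore at most $\Pr[\neg\mathcal E]+\sum_\zeta\nu(\zeta)\,\E_y|\langle\chi_y,\kappa_\zeta\rangle|$. Since $\E_y[\chi_y(x)\chi_y(x')]=0$ for $x\ne x'$,
\[
\E_y\langle\chi_y,\kappa_\zeta\rangle^2=\frac{\E[\kappa_\zeta(X)^2]}{|\Omega|}\le2^{n/4-n/2}.
\]
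So the sum over $\zeta$ is at most $2^{-n/8}$. This term and both terms of~\eqref{eq:bad} are each at most $2^{-B/(96R)}$, because $400(2t+2)^k\le B\le\sqrt n$.
\end{proof}

\subsection{A decoder survives resampling}

Call $h:\Omega\to[-1,1]$ \emph{$i$-smooth} if $h=\E_S\,g_S$, where $S$ is a random subset of $G_i$ and each $g_S:\Omega\to[-1,1]$ depends only on $z_S$. The next lemma is the only place where we use the decoder's memory bound.

\begin{lemma}\label{lem:product}
For every $y$ there are functions $h_1,\dots,h_k$, with $h_i$ being $i$-smooth, such that
\[
\Big|\E\Big[\chi_y(X)\prod_{i=1}^kh_i(X)\Big]\Big|\ge2^{-2\sigma N}.
\]
\end{lemma}

\begin{proof}
Draw independent random subsets $S_i$ of $G_i$. Run the decoder for $y$ on $\enc(X)$ with every block outside $\bigcup_iS_i$ replaced by zeros. Except with probability $e^{-\eps B/3}\le2^{-s-1}$, fewer than $2\eps B$ blocks are replaced, which is within the decoder's tolerance. So its output $o$ satisfies
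\[
\E[\chi_y(X)(-1)^o]\ge2\cdot2^{-s}-2\cdot2^{-s-1}=2^{-s}.
\]
Fix the decoder's random string so that this still holds.

A \emph{transcript} lists the memory state at the end of every segment in every pass. There are at most $2^{\sigma N}$ transcripts, and the transcript determines $o$. Hence the indicator $\mathbf 1_\Pi$ of some transcript $\Pi$ satisfies
\[
|\E[\chi_y(X)\mathbf 1_\Pi]|\ge2^{-s-\sigma N}\ge2^{-2\sigma N}.
\]
The transcript $\Pi$ occurs exactly when, in every pass, each segment takes the decoder from the state listed before it to the state listed after it. For one segment, this condition depends only on the received contents of that segment. Collecting the conditions by group gives $\mathbf 1_\Pi=\prod_ig_{i,S_i}(X)$, where $g_{i,S}$ is a $\{0,1\}$-valued function of $z_S$. The sets $S_i$ are independent of each other and of $X$, so $h_i=\E_S\,g_{i,S}$ has the required property.
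\end{proof}

\begin{lemma}\label{lem:replace}
If $h$ is $i$-smooth and $F:\Omega\to[-1,1]$, then $\langle F,\M_i^{t+1}F\rangle\ge|\langle F,h\rangle|^{2t+2}$.
\end{lemma}

\begin{proof}
Since $P_Sg_S=g_S$ and $\|g_S\|_2\le1$, Cauchy--Schwarz gives
\[
\langle F,h\rangle^2=\big(\E_S\langle P_SF,g_S\rangle\big)^2\le\E_S\|P_SF\|_2^2=\langle F,\M_iF\rangle.
\]
Expand $F$ in an orthonormal eigenbasis of $\M_i$. The eigenvalues are nonnegative and the squared coefficients sum to at most $1$. Jensen's inequality, with any missing mass placed at $0$, gives $\langle F,\M_i^{t+1}F\rangle\ge\langle F,\M_iF\rangle^{t+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix $y$, and take $h_1,\dots,h_k$ from Lemma~\ref{lem:product}. For $i=1,\dots,k$ in turn, define
\[
F_{i,y}=\chi_y\cdot\prod_{i'<i}\M_{i'}^{t+1}F_{i',y}\cdot\prod_{i'>i}h_{i'} .
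\]
By induction these functions take values in $[-1,1]$. Put $\theta_0=|\langle F_{1,y},h_1\rangle|\ge2^{-2\sigma N}$ and $\theta_i=\langle F_{i,y},\M_i^{t+1}F_{i,y}\rangle$. For $i\ge2$ the definitions give $\theta_{i-1}=\langle F_{i,y},h_i\rangle$. So Lemma~\ref{lem:replace} yields $\theta_i\ge\theta_{i-1}^{2t+2}$ for every $i\ge1$. With $\Lambda=2\sigma N(2t+2)^k$, we conclude that for every $y$,
\[
\E\Big[\chi_y(X)\prod_{i=1}^k(\M_i^{t+1}F_{i,y})(X)\Big]=\theta_k\ge2^{-\Lambda}.
\]
On the other hand $B=NK=200R\Lambda$. By Lemma~\ref{lem:hide}, the average of the left side over $y$ is at most $3\cdot2^{-2\Lambda}<2^{-\Lambda}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We apply Proposition~\ref{prop:main} with $2R$ in place of $R$. With implied constants depending only on $\rho$, we have $t=O(\log R)$, $J=O(R\log R)$ and $k=O(R^2\log R)$. Therefore
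\[
J\log K=O\big(R\log R\cdot\log\sigma+(R\log R)^3\big).
\]
The hypothesis on $R$ gives $R\log R\le c(\log n)^{1/3}$. If also $\sigma<n^{c/(R\log R)}$, then $J\log K=O(c)\cdot\log n$, which is at most $\frac12\log n$ for small enough $c$. The proposition then rules out the scheme.
\end{proof}

\section{Stream decoding general algorithms requires quadratic length}\label{sec:quadratic}

We now prove Theorems~\ref{thm:blackbox} and~\ref{thm:small}. The notation of Section~\ref{sec:linear} is no longer in use. Take $c=\rho/10^4$ and $10\log n\le s\le cn$, and suppose that $1\le m<cn^2/s$. Let $X$ be uniform in $\{0,1\}^n$.

\subsection{The adversary}

Put $\ell=10s$ and $q=\lfloor n/(3\ell)\rfloor\ge n/(4\ell)$. For $1\le j\le2q$, the \emph{piece} $I_j$ is the set of message positions $\{j\ell+1,\dots,(j+1)\ell\}$. Cut the stream into $q$ consecutive \emph{blocks}, each of length at most $\lceil m/q\rceil\le\rho n/200$. Let $u_i(x)$ be the $i$th block of $\enc(x)$. Anything the decoder does before or after the stream is attributed to the first or last block, respectively.

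\begin{lemma}\label{lem:lists}
One can choose, for each $x$, an offset $a=a(x)\in[q]$ and a word $\tilde z(x)$ with blocks $\tilde u_1(x),\dots,\tilde u_q(x)$, differing from $\enc(x)$ in fewer than $\rho m$ positions, so that the following holds. For every family of lists $\cL_{i,j}(u)\subseteq\{0,1\}^\ell$, each of size at most $2^{2s}$,
\[
\Pr_X\big[\,X_{I_{a+i}}\in\cL_{i,a+i}(\tilde u_i(X))\text{ for some }i\in[q]\,\big]<2^{-s}.
\]
\end{lemma}

\begin{proof}
Say that block $i$ \emph{reveals} $I_j$ at $x$ if $\Pr[X_{I_j}=x_{I_j}\mid u_i(X)=u_i(x)]\ge2^{-\ell/2}$. Given the contents of the block, a revealed piece has at most $2^{\ell/2}$ possible values.

Suppose block $i$ reveals at least $\rho q/2$ pieces at $x$. We can specify $x$ by giving the contents of the block, the set of revealed pieces, their values, and the remaining bits. Since $2q\le\rho n/200$ for large $n$, the number of such $x$ is at most
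\[
2^{\rho n/200}\cdot2^{2q}\cdot2^{n-\rho q\ell/4}\le2^{n-\rho n/20}.
\]
Call $x$ \emph{typical} if every block reveals fewer than $\rho q/2$ pieces. Then $X$ is atypical with probability at most $n2^{-\rho n/20}$. For atypical $x$, take $a=1$ and make no corruptions.

For typical $x$ and uniform $a\in[q]$, block $i$ reveals $I_{a+i}$ with probability less than $\rho/2$. So for some $a$, the blocks for which this happens have total length at most $\rho m/2$. Choose this $a$, and replace those blocks by zeros.

If $X$ is typical and the event in the lemma occurs, then one of the following holds for some pair $(i,j)$.
\begin{itemize}
\item $X_{I_j}$ lies in the list $\cL_{i,j}(0\cdots0)$. This has probability at most $2^{2s-\ell}=2^{-8s}$.
\item $X_{I_j}\in\cL_{i,j}(u_i(X))$, and block $i$ does not reveal $I_j$ at $X$. Conditioning on $u_i(X)$ shows that this has probability at most $2^{2s-\ell/2}=2^{-3s}$.
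\end{itemize}
There are at most $n^2$ pairs, and $n\le2^{s/10}$. The total probability is at most $n2^{-\rho n/20}+n^2(2^{-8s}+2^{-3s})<2^{-s}$.
\end{proof}

\begin{lemma}\label{lem:catch}
Let $a\in[q]$. Suppose that while reading the stream, a decoder visits the positions $\ell+1,\ell+2,\dots,n$ for the first time in this order. Then for some $i\in[q]$, it visits every position of $I_{a+i}$ during block $i$.
\end{lemma}

\begin{proof}
Let $i$ be least such that the last position of $I_{a+i}$ has been visited by the end of block $i$. It exists because $i=q$ qualifies. If $i>1$, the last position of $I_{a+i-1}$ had not been visited when block $i$ began. So for any value of $i$, no position of $I_{a+i}$ had been visited when block $i$ began.
\end{proof}

\subsection{Small success probability}

\thmsmall*

\begin{proof}
Fix the decoder's random string. Run the decoder on contents $u$ in block $i$, starting from every memory state and every position of the output head. Whenever such a run writes all the positions of $I_j$, put the string written there into $\cL_{i,j}(u)$. Each list has at most $(n+1)2^s\le2^{2s}$ elements.

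If the decoder writes $x$ on input $\tilde z(x)$, then Lemma~\ref{lem:catch} gives an $i$ with $x_{I_{a+i}}\in\cL_{i,a+i}(\tilde u_i(x))$. By Lemma~\ref{lem:lists}, this happens for less than a $2^{-s}$ fraction of messages. Averaging over the random string, some $x$ has success probability less than $2^{-s}$.
\end{proof}

\subsection{Black-box decoders}

\thmblackbox*

\begin{proof}
Put $Q=\lfloor2^{w/10}\rfloor\ge n$ and $P=\lceil2^{w/2}\rceil$. We choose $A$ at random, independently of $X$. Its first $w$ steps copy $x_1,\dots,x_w$ into the state. All entries $A(t,v,b)$ with $t>w$ are independent and uniform, and from now on ``entry'' refers only to these. We bound the probability that the decoder outputs $f_A(X)$ on input $\tilde z(X)$.

\medskip\noindent\textbf{Removing the advice.}
The experiment that samples $X$, runs the decoder and checks its answer makes at most $Q+n\le2Q$ queries. Apply Lemma~\ref{lem:presample} with $S=Q$ and $\gamma=2^{-w}$. At an additive cost of $O(Q^2/P+2^{-w})=O(2^{-0.3w})$, we may assume that the advice is a fixed string and that $A$ is drawn from a $P$-fixing distribution. Also fix the decoder's random string.

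\medskip\noindent\textbf{The true path is queried in order.}
View the entry $(t,v,b)$ as an edge with label $b$ from the vertex $(t-1,v)$ to the vertex $(t,A(t,v,b))$. The \emph{true path} consists of the edges $e_t=(t,v_{t-1},X_t)$ for $w<t\le n$.

Sample each unfixed edge when it is first needed: first during the decoder's run, and afterwards while evaluating $f_A(X)$. An edge is \emph{known} if it is fixed or has been sampled. Call the experiment \emph{clean} if
\begin{itemize}
\item no fixed edge leaves the vertex $(w,v_w)$, and
\item whenever an edge is sampled, its head is not an endpoint of any previously known edge.
\end{itemize}
The state $v_w=X_1\cdots X_w$ is uniform, at most $2Q$ edges are sampled, and at most $P+2Q$ edges are ever known. So the experiment fails to be clean with probability at most
\[
P2^{-w}+2Q\cdot2(P+2Q)2^{-w}=O(2^{-0.4w}).
\]

Suppose it is clean. Then $e_{w+1}$ is not fixed. If $e_t$ is not fixed, it is sampled at some point, and at that moment no other known edge touches $(t,v_t)$. Hence, for $t<n$, the edge $e_{t+1}$ is not fixed and is sampled later than $e_t$. Moreover, no edge sampled later has head $(t,v_t)$. By induction, the true edges are all unfixed, they are sampled in order, and $e_t$ is the only known edge that ever enters $(t,v_t)$.

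If $e_n$ is neither fixed nor queried by the decoder, then $f_A(X)$ is a uniform bit independent of the decoder's output. So the success probability is at most
\begin{equation}\label{eq:success}
\tfrac12+O(2^{-0.4w})+\Pr[\text{the experiment is clean and the decoder queries }e_n].
\end{equation}

\medskip\noindent\textbf{Queries give lists.}
Fix the whole table $A$. For each initial memory state, run the decoder on contents $u$ in block $i$, stopping after $Q$ queries, and form the graph of the edges queried in that run. Consider the paths in this graph from layer $j\ell$ to layer $(j+1)\ell$ on which every vertex but the first has in-degree one. Put their label sequences into $\cL_{i,j}(u)$. Such a path is determined by its last edge, so $|\cL_{i,j}(u)|\le2^sQ\le2^{2s}$. These lists depend on $A$ but not on $X$.

Suppose the experiment is clean and the decoder queries $e_n$. Then it queries all the true edges, and its first queries to them occur in order. Since $\ell\ge w$, Lemma~\ref{lem:catch} gives an $i$ such that all the edges $e_t$ with $t\in I_{a+i}$ are queried during block $i$. They form a path with labels $X_{I_{a+i}}$, and no other queried edge shares a head with any of them. Thus $X_{I_{a+i}}\in\cL_{i,a+i}(\tilde u_i(X))$. By Lemma~\ref{lem:lists}, applied for each $A$, the last term of~\eqref{eq:success} is less than $2^{-s}\le2^{-w}$.

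Adding the cost of presampling, the decoder succeeds with probability at most $\frac12+O(2^{-0.3w})<\frac12+2^{-w/4}$, on average over $A$ and $X$. So the assumed success probability fails for some table and some message.
\end{proof}

\end{document}
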